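# Anderson localization for hyperbolic surfaces with random Fenchel–Nielsen coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb the Fenchel–Nielsen coordinates of an infinite cyclic cover of a closed hyperbolic surface by independent random variables. For almost every initial surface and almost every strength of the disorder, the Laplacian almost surely has pure point spectrum at all energies, with exponentially decaying eigenfunctions. The proof combines transfer operators on a fermionic Fock space with a transversality property of Cauchy data, which is obtained from Eisenstein series.

## 1. Introduction

### Motivational background

A geometrically finite hyperbolic surface of infinite area has finitely many $L^2$-eigenvalues, all below $1/4$ [Pa, LP]. The simplest surfaces that are not geometrically finite are the infinite cyclic covers of closed surfaces, and their spectra consist of bands. If the periodicity of such a cover is destroyed at random, one expects *Anderson localization*: the spectrum should become pure point at all energies, however weak the disorder.

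For random potentials this is known on the line [GMP], on discrete strips [KLS, MS], and for certain continuous systems with finitely many channels [Bm]. The last paper singles out the passage to infinitely many channels as a difficult problem. For randomly shaped waveguides, localization has been proved near the bottom of the spectrum [KS].

The question whether a random *metric* produces localization is recorded by Lenz, Peyerimhoff and Veselić [LPV], who construct the density of states for random metrics on covering manifolds. Together with Post, they prove a Wegner estimate for random conformal factors [LPPV]. We know of no earlier localization theorem for a stationary family of metrics of constant curvature. In that setting there are infinitely many channels but only finitely many parameters per cell. Moreover, the area is fixed, so no parameter acts monotonically on the metric.

### Aim of this article

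We fix a closed oriented surface of genus $g+1\ge2$ and a pants decomposition containing a non-separating curve $\gamma$. The logarithms of the lengths and the twists form a vector $z\in\mathbb R^D$, where $D=6g$.

The infinite cyclic cover dual to $\gamma$ is a chain of pieces $Y_j$ of genus $g$, with $Y_j$ lying between the lifts $\gamma_{j-1}$ and $\gamma_j$ of $\gamma$. Assigning coordinates $z_j\in\mathbb R^D$ to the pants curves in $Y_j\smallsetminus\gamma_{j-1}$ defines a hyperbolic metric on the chain. The constant sequence $z_j=z$ gives a periodic surface $X(z)$. We let $X_\omega(z,\delta)$ be the surface with
$$z_j=z+\delta\omega_j,$$
where the $\omega_j$, $j\in\mathbb Z$, are independent and uniformly distributed in $[-1,1]^D$. It is complete and has bounded geometry.

We call $(z,\delta)$ *localizing* if, almost surely, $L^2(X_\omega(z,\delta))$ has an orthonormal basis of eigenfunctions of the Laplacian $\Delta\geq0$, and every $L^2$-eigenfunction $u$ satisfies $\|u\|_{L^2(Y_n)}=O(e^{-c|n|})$ for some $c=c(u)>0$.

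**Theorem A.** *Lebesgue almost every $(z,\delta)\in\mathbb R^D\times(0,\infty)$ is localizing.*

**Theorem B.** *If $X(z)$ has no $L^2$-eigenfunction, then $(z,\delta)$ is localizing for almost every $\delta>0$. The hypothesis holds if the closed surface has a reflection fixing $\gamma$ pointwise.*

Neither the energy nor the size of $\delta$ is restricted. We do not know whether the exceptional null sets of parameters are empty.

Section 2 introduces Cauchy data. In Section 3 we show that no pair of isotropic boundary conditions can be connected by a solution across every hyperbolic surface. This replaces the Zariski density used for finite strips. In Section 4 we construct transfer operators, and in Section 5 we show that their top Lyapunov exponent is simple wherever it is finite, apart from countably many energies. Section 6 deduces localization near such energies. Section 7 shows that the remaining energies carry no spectral measure, and Section 8 combines these results.

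## 2. Blocks and Cauchy data

### 2.1. Blocks

A *block of length $n$* is a compact hyperbolic surface of genus $ng$ with a left and a right geodesic boundary component, each carrying a base point. Blocks with prescribed boundary lengths are parametrized by $\mathbb R^{nD}$: we take $z_1,\dots,z_n$, drop the length of $\gamma_n$, and add the twist about $\gamma_0$. The twists about $\gamma_0$ and $\gamma_n$ record the base points.

When we cut a chain into its pieces, the twist about $\gamma_j$ is assigned to $Y_j$. Thus $Y_j$ depends only on $z_j$ and the length of $\gamma_{j-1}$.

Near a closed geodesic of length $\ell$ the metric is $f^2(dt^2+dx^2)$, with $f=\ell/\cos\ell t$ and $x\in\mathbb R/\mathbb Z$. We let $t$ increase from left to right. A *solution* is a function $u$ with $\Delta u=\lambda u$ that is locally in $H^1$ up to the boundary. Its Fourier modes in $x$ satisfy
$$v_m''=(4\pi^2m^2-\lambda f^2)\,v_m.\tag{2.1}$$

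### 2.2. Cauchy data

Let $H=L^2(\mathbb R/\mathbb Z)$, with the bilinear form $(p,q)=\int pq$. Let $\Omega$ be the Fourier multiplier $(4\pi^2m^2-i)^{1/2}$, with positive real part and negative imaginary part. The *Cauchy datum* of $u$ at $t=0$ is $c=(p,q)\in\mathcal H:=H\oplus H$, where
$$2p=\Omega^{1/2}u-\Omega^{-1/2}\partial_tu,\qquad 2q=\Omega^{1/2}u+\Omega^{-1/2}\partial_tu .$$
Complex conjugation of $u$ defines a bounded *real structure* on $\mathcal H$. The form
$$[c,c']=(q,p')-(p,q')=\tfrac12\int(u'\partial_tu-u\,\partial_tu')\,dx$$
is real for this structure. Isotropy and annihilators refer to this form.

At the left end of a block we call $p$ *incoming* and $q$ *outgoing*. At the right end the roles are exchanged.

**Lemma 2.1.** *Let $W$ be a block and $\lambda\in\mathbb R$.*

(i) *The outgoing component $\zeta$ of a solution satisfies $\|\Omega\zeta\|\le C\|u\|_{L^2}$, where the norm is taken over a fixed boundary collar.*

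(ii) *Each pair $(p_-,q_+)$ of incoming components belongs to exactly one solution. The map $S_W\colon(p_-,q_+)\mapsto(q_-,p_+)$ is Hilbert–Schmidt and symmetric for $(\cdot,\cdot)$.*

*Proof.* At the left end, integrate $v_m''-\Omega_m^2v_m=(i-\lambda f^2)v_m$ against $\chi(t)e^{-\Omega_mt}$, where $\chi$ is a cut-off equal to $1$ near $0$. This gives $|v_m'(0)+\Omega_mv_m(0)|\le C|\Omega_m|^{-1/2}\|v_m\|_{L^2}$, which is (i). The right end is analogous.

The boundary problem in (ii) is Fredholm of index zero by Gårding's inequality. If the incoming components vanish, then $\int(|\nabla u|^2-\lambda|u|^2)=-\langle\Omega u,u\rangle_{\partial W}$. The imaginary part shows that the Cauchy data vanish, so $u=0$ by unique continuation. Finally, $S_W$ is Hilbert–Schmidt by (i), and symmetric by Green's formula. ∎

Let $\Gamma_W\subset\mathcal H\oplus\mathcal H$ be the space of pairs $(c_-,c_+)$ of Cauchy data of solutions. By symmetry of $S_W$, it is its own annihilator for the form $[c_-,c_-']-[c_+,c_+']$. Together with unique continuation, this shows that $\Gamma_W$ is the graph of a closed injective operator $\Theta_W$ with dense domain and range.

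### 2.3. Complex parameters

Locally in the coordinates, we identify the blocks with one smooth surface in such a way that the metric depends real-analytically on the coordinates and $(t,x)$ is preserved near the boundary. For this one patches charts whose transition isometries vary analytically. The Dirichlet form and the area form then extend holomorphically to nearby complex coordinates. The scattering matrices and determinants used below do not depend on the identification for real coordinates, so their continuations agree on overlaps.

At $\lambda=-1$ the boundary problem is coercive, also for these complex coordinates. Let $S_0$ be its scattering matrix and $P$ its solution operator. Let $R$ be its resolvent with zero incoming components, and let $QF$ be the outgoing part of $RF$. With $\mu=\lambda+1$ we have
$$S_W=S_0+\mu Q(1-\mu R)^{-1}P.\tag{2.2}$$
These four operators are Hilbert–Schmidt, the interior space being $L^2(W)$. For $S_0$ and $Q$ this follows from the proof of Lemma 2.1(i). The operator $P$ is a transpose of $Q$, and $R$ factors twice through the embedding $H^1\subset L^2$.

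## 3. Transversality

We call a closed subspace of $\mathcal H$ *tame* at the left or right end of a block if the incoming component is a compact operator on it.

**Proposition 3.1.** *There is a countable set $\mathcal E\subset[0,\infty)$, containing $0$, with the following property. Let $\lambda>0$, $\lambda\notin\mathcal E$, and $\ell_\pm>0$. Let $D_-$ and $D_+$ be tame at the left and right end, respectively. Then there is $n$ such that, for all closed isotropic subspaces $B_\pm\subset D_\pm$, almost every block $W$ of length $n$ with boundary lengths $\ell_\pm$ satisfies*
$$\Gamma_W\cap(B_-\times B_+)=0 .$$

We prepare the proof with two lemmas.

### 3.1. The exceptional energies

Write $\lambda=s(1-s)$. We call a solution *moderate* in a cusp if the sum of its non-constant Fourier modes is bounded, in which case that sum decays exponentially. We call it *cuspidal* if its constant term also vanishes. We use the meromorphic continuation and Fourier expansion of Eisenstein series [Iw].

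Choose once-punctured tori $Z_1,Z_2,\dots$ whose Eisenstein series have constant terms $y^s+\varphi_i(s)y^{1-s}$ with pairwise distinct functions $\varphi_i$. Such tori exist. Indeed, the Dirichlet series of $\varphi_i$ determines the countable set of lengths of arcs from the unit horocycle to itself, while the length of a fixed arc takes a continuum of values on Teichmüller space.

Let $\Sigma_N$ be the cyclic cover of the thrice-punctured sphere defined by the homomorphism $\Gamma(2)\to\mathbb Z/N$ that sends $w\mapsto w+2$ to $1$ and $w\mapsto w/(2w+1)$ to $0$. It has genus zero, and its cusps are $\infty$, $1$ and $0,2,\dots,2N-2$.

Up to standard factors that are not identically zero, the $m$-th Fourier coefficient at $\infty$ of the Eisenstein series $E_0$ of the cusp $0$ is
$$\sum_{c\geq1}c^{-2s}\sum_{a}e^{-\pi ima/(Nc)} .$$
Here $a/c$ runs through the orbit of $0$ modulo $2N$. The term with $c=1$ equals $1$, so no coefficient vanishes identically in $s$.

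We let $\mathcal E$ consist of $0$, $1/4$, the cuspidal eigenvalues of all $Z_i$ and $\Sigma_N$, and the values $\lambda\ge0$ coming from poles of their Eisenstein series, from zeros of $\varphi_i-\varphi_j$, or from zeros of the above Fourier coefficients. For the rest of this section, $\lambda>0$ and $\lambda\notin\mathcal E$.

**Lemma 3.2.** (i) *A moderate solution on $Z_i$ is a multiple of the Eisenstein series.*

(ii) *Let $N>2m_0$. Let $v$ be a solution on $\Sigma_N$ that is cuspidal in every cusp other than $\infty$. If the sum of its modes with $|m|>m_0$ at $\infty$ is bounded, then $v=0$.*

*Proof.* For (i), subtract a multiple of the Eisenstein series to remove the term $y^s$. Green's formula against the Eisenstein series shows that the term $y^{1-s}$ then vanishes too. What remains is a cusp form, hence zero.

For (ii), let $w_m$ be the Wronskian of the $m$-th mode of $v$ with the $(-m)$-th mode of $E_0$. It vanishes for $|m|>m_0$. Green's formula against $E_0(\,\cdot-2j)$ gives $\sum_{|m|\le m_0}w_me^{2\pi imj/N}=0$ for all $j$. So all $w_m$ vanish, and $v$ is moderate with constant term $by^{1-s}$. Green's formula against the Eisenstein series of $\infty$ gives $b=0$. Hence $v$ is a cusp form, and $v=0$. ∎

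### 3.2. Thin collars

Put $h=\min(1,\lambda^{-1/2})$. The collar of a geodesic of small length $\varepsilon$ contains the cylinder $|t|\le T$ on which $f\le h$, and $T\asymp1/\varepsilon$ (see [Bu] for collars). In the coordinate $\tau=T-|t|$, each half converges as $\varepsilon\to0$ to a cusp with height $y=\tau+1/h$.

For $m\ne0$ we write
$$v_m(t)=a_mk_m(t)+b_mk_m(-t),\qquad a_m=v_m(-T),\quad b_m=v_m(T),$$
where $k_m$ solves (2.1) with $k_m(-T)=1$ and $k_m(T)=0$. Since $0\le\lambda f^2\le1$, the maximum principle gives
$$\frac{\sinh 2\pi|m|(T-t)}{\sinh4\pi|m|T}\le k_m(t)\le e^{-(2\pi|m|-1)(t+T)}.\tag{3.1}$$

In arc length, the equation for $v_0$ has bounded coefficients and the cylinder has length $O(\log T)$. Hence there is a constant $A$ such that
$$T^{-A}\le\frac{|(v_0,v_0')(T)|}{|(v_0,v_0')(-T)|}\le T^A\qquad\text{if }v_0\not\equiv0.\tag{3.2}$$

Consider surfaces on which some boundary geodesics shrink to cusps, all other coordinates being fixed. Their *cores* are obtained by deleting the regions $\tau>2$ in the shrinking half-collars and in any cusps. The cores converge smoothly. The *core norm* of a solution is its $L^2$-norm on the core. It bounds the Cauchy data at $\tau=0$ and $\tau=1$, and by (2.1) it bounds each single mode on bounded ranges of $\tau$.

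**Lemma 3.3.** *Take solutions on such surfaces with core norm $1$ that are $L^2$-bounded on each region $\tau\le\tau_0$. Suppose that their Cauchy data on the boundary components that do not shrink lie in fixed tame subspaces. Then a subsequence converges locally to a solution of core norm $1$, and these Cauchy data converge in $\mathcal H$.*

*Proof.* Interior elliptic estimates apply away from the boundary. At the boundary, the outgoing components are precompact by Lemma 2.1(i), and any finite set of modes of $c$ is bounded by (2.1). By tameness, the norm of the incoming component is at most $\frac12\|c\|$ plus a multiple of the norm of finitely many modes of $c$. So $c$ is bounded, and then precompact. Thus the solutions are bounded in $H^1$ near the boundary, and Rellich's theorem applies. ∎

### 3.3. Proof of Proposition 3.1

Let $\Pi_\varepsilon$ be the pair of pants with boundary lengths $\ell_-,\ell_+,\varepsilon$. We put base points on the first two components, at the feet of their common perpendicular.

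By Lemma 3.3, the cuspidal solutions on $\Pi_0$ with data in $D_-\times D_+$ form a finite-dimensional space. We may therefore choose $m_0$ such that each non-zero element has a non-zero mode with $1\le|m|\le m_0$ on the horocycle $\tau=0$. We choose $n$ with $N:=ng-1>2m_0$, and put $K=N+1$.

Let $L_W$ send a pair of incoming components to the orthogonal projection of the associated Cauchy data onto the complement of $B_-\times B_+$. The outgoing components are compact on $\Gamma_W$, and the incoming ones are compact on $B_-\times B_+$. So $L_W$ has finite-dimensional kernel and closed range, and $L_W^*L_W$ is a real-analytic Fredholm family.

If the assertion fails, it follows that *every* block of length $n$ with boundary lengths $\ell_\pm$ has a non-zero solution with data in $B_-\times B_+$. We assume this and derive a contradiction.

Open the cusp $\infty$ of $\Sigma_N$ to a geodesic of length $\varepsilon$ and attach $\Pi_\varepsilon$ to it. The result $M_\varepsilon$ has genus zero, two boundary components and $K$ cusps.

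*Step 1. For each fixed $\varepsilon$, there is a non-zero solution on $M_\varepsilon$ with data in $B_-\times B_+$ that is cuspidal in all $K$ cusps.*

Open the $K$ cusps to geodesics of length $\sigma$. For a map $\iota\colon\{1,\dots,K\}\to\{1,\dots,K+1\}$, attach to the $j$-th geodesic the torus $Z_{\iota(j)}$, with its cusp opened in the same way. This gives a block of genus $K=ng$.

Take a non-zero solution on this block with data in $B_-\times B_+$, normalized to have core norm $1$ on the opened $M_\varepsilon$. Let $\mu_j$ be its core norm on the $j$-th torus. We let $\sigma\to0$, and now write $T$ for the half-length of the collars of these $K$ geodesics.

We claim that eventually $\mu_j\le T^{A+1}$. Otherwise we divide by $\mu_j$. By (3.1), (3.2) and Lemma 3.3, we then obtain in the limit a non-zero cusp form on $Z_{\iota(j)}$, which is impossible.

By (3.1) and Lemma 3.3, the solutions therefore converge along a subsequence to non-zero moderate solutions $u_\iota$ on $M_\varepsilon$ with data in $B_-\times B_+$. We use one subsequence for all $\iota$.

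Let $\iota$ and $\iota'$ differ only at $j$. The two blocks agree outside the $j$-th torus. Since $B_\pm$ are isotropic, Green's formula shows that the Wronskian of the two solutions over the $j$-th geodesic is zero. By (3.1), the modes $m\ne0$ contribute $O(e^{-T})$ to it.

Suppose that both $u_\iota$ and $u_{\iota'}$ have a non-zero constant term in the $j$-th cusp. Then $\mu_j,\mu_j'\ge cT^{-A}$ by (3.2). After division by $\mu_j$ and $\mu_j'$, the solutions on the two tori converge along a subsequence to non-zero moderate solutions. By Lemma 3.2(i), these are multiples of the Eisenstein series. Since $\varphi_{\iota(j)}(s)\ne\varphi_{\iota'(j)}(s)$, the mode $m=0$ contributes at least $c\mu_j\mu_j'\geq c'T^{-2A}$ in modulus. This is a contradiction.

Consequently, for each $j$, at most $(K+1)^{K-1}$ of the $u_\iota$ have a non-zero constant term in the $j$-th cusp. As $K(K+1)^{K-1}<(K+1)^K$, some $u_\iota$ is cuspidal in all cusps.

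*Step 2. The limit $\varepsilon\to0$.*

We now consider the collar of the geodesic of length $\varepsilon$, with $\Pi_\varepsilon$ at $t=-T$. Normalize the solution from Step 1 to have core norm $1$ on $\Pi_\varepsilon$. Let $\mu$ be its core norm on the opened $\Sigma_N$.

If $\mu\ge T^{-A-1}$ along a sequence, division by $\mu$ gives a non-zero moderate limit on $\Sigma_N$ that is cuspidal away from $\infty$. This contradicts Lemma 3.2(ii).

So eventually $\mu<T^{-A-1}$. By (3.1), (3.2) and Lemma 3.3, a subsequence converges on $\Pi_0$ to a non-zero cuspidal solution with data in $D_-\times D_+$. Hence $|a_m|\ge c$ for some $1\le|m|\le m_0$. Both $v_m(T-1)$ and $b_m$ are $O(\mu)$, so (3.1) gives
$$\mu\ge c\,k_m(T-1)\ge c\,e^{-4\pi m_0T}.$$

On bounded ranges of $T-t$, the terms $a_mk_m(t)$ with $|m|>m_0$ have total size $O(e^{-2(2\pi(m_0+1)-1)T})$, which is $o(\mu)$. Dividing by $\mu$, we obtain a non-zero limit on $\Sigma_N$ that satisfies the hypotheses of Lemma 3.2(ii). This contradiction completes the proof. ∎

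## 4. Transfer operators

The operator $\Theta_W$ and its inverse are unbounded. We replace them by a compact operator, using Segal's free fermion construction [Se].

### 4.1. Construction

Let $\mathfrak F=\bigwedge(H\oplus H)$. Let $a^*,b^*$ and $a,b$ be the creation and annihilation operators of the two summands. We take all of them linear in their arguments, so that $\{a(q),a^*(p)\}=\{b(q),b^*(p)\}=(q,p)$. For $c=(p,q)$ put
$$\psi(c)=a^*(p)+b(q),\qquad\tilde\psi(c)=b^*(p)-a(q),\qquad Jc=(\bar q,-\bar p).$$
Then $\psi(c)^*=\tilde\psi(Jc)$ and $[c,Jc']=\langle c,c'\rangle$. The operators $\psi(c)$ satisfy the canonical anticommutation relations. Together with their adjoints, they act irreducibly on $\mathfrak F$.

Write $S_W$ as $q_-=rp_-+w^{\mathsf T}q_+$ and $p_+=wp_-+r'q_+$. In a real orthonormal basis of $H$ we set
$$\mathcal T_W=\exp\Big(\sum r'_{jk}a_j^*b_k^*\Big)\;\textstyle\bigwedge(w\oplus w)\;\displaystyle\exp\Big(\sum r_{jk}a_jb_k\Big).$$
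Up to signs, the matrix entries of $\mathcal T_W$ are the minors of $S_W$, each occurring once. Hence $\|\mathcal T_W\|_{HS}^2=\det(1+S_W^*S_W)$. In particular, the definition extends holomorphically from finite matrices to Hilbert–Schmidt operators.

For $(c_-,c_+)\in\Gamma_W$, commuting through the three factors gives
$$\mathcal T_W\psi(c_-)=e^{\sum r'a^*b^*}\big(a^*(wp_-)+b(q_+)\big)\textstyle\bigwedge(w\oplus w)\,e^{\sum rab}=\psi(c_+)\mathcal T_W.\tag{4.1}$$
The same identity holds for $\tilde\psi$. The kernel of $\mathcal T_W$ is thus invariant under an irreducible family of operators. Since $\langle\mathcal T_W1,1\rangle=1$, the operator $\mathcal T_W$ is injective.

With the notation of (2.2), the *transfer operator* of a piece $Y$ is
$$A_Y=\det\nolimits_2(1-\mu R)\,\mathcal T_Y .$$
For real coordinates and real $\lambda$, the determinant is non-zero by Lemma 2.1(ii).

**Lemma 4.1.** *The operator $A_Y$ is jointly holomorphic in $\lambda\in\mathbb C$ and in the coordinates, on a complex neighborhood of any compact set of real coordinates. There it satisfies $\|A_Y\|_{HS}\le\exp(C(1+|\lambda|^2))$.*

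*Proof.* First let $R,P,Q,S_0$ be finite matrices, and put
$$G(v,\xi)=\big((1-\mu R)v-P\xi,\ \xi,\ S_0\xi+\mu Qv\big).$$
Using the first entry as a new variable in place of $v$ gives
$$\det G^*G\ge|\det(1-\mu R)|^2\det(1+S_Y^*S_Y).$$
On the other hand,
$$\log\det G^*G\le\operatorname{Tr}(G^*G-1)=-2\operatorname{Re}\operatorname{Tr}\mu R+\|\mu R\|_{HS}^2+\|P\|_{HS}^2+\|\mu Q\|_{HS}^2+\|S_0\|_{HS}^2 .$$
Since $\det_2(1-\mu R)=\det(1-\mu R)e^{\operatorname{Tr}\mu R}$, approximation gives the bound off the zero set of $\det_2$. The singularities on that set are therefore removable. ∎

We write $A_j=A_{Y_j}$ and $A_{[m,n]}=A_n\cdots A_{m+1}$. For any block $W$, we let $A_W$ be the corresponding product over its pieces. For real parameters it is injective, preserves the parity of the degree in $\mathfrak F$, and satisfies (4.1) with $\Gamma_W$.

### 4.2. Singular values and decay

For non-zero compact operators we put
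$$\operatorname{gr}(B)=\frac{s_2(B)}{s_1(B)}=\frac{\|{\wedge^2B}\|}{\|B\|^2},\qquad\alpha(B,B')=\frac{\|B'B\|}{\|B'\|\,\|B\|}.$$

**Lemma 4.2.** *Let $\lambda$ be real and $W$ a block.*

(i) *There are orthonormal bases $(c_j)$ and $(c_j')$ of $\mathcal H$ with $\Theta_Wc_j=\sigma_jc_j'$ and $\sigma_j>0$. The map $J$ exchanges the singular subspaces for $\sigma$ and $1/\sigma$.*

(ii) *The operator $A_W^*A_W$ is diagonal in the occupation basis of the $\psi(c_j)$. It has a top eigenvector that is annihilated by $\psi(c_j)$ if $\sigma_j\ge1$ and by $\psi(c_j)^*$ if $\sigma_j<1$. Changing the occupation of $j$ from this state multiplies the singular value by $\min(\sigma_j,\sigma_j^{-1})$. The same holds for $A_WA_W^*$ and $(c'_j)$.*

*Proof.* The orthogonal projection onto $\Gamma_W$ is a compact perturbation of the projection onto $\{q_-=p_+=0\}$. Its corner $(1+\Theta^*\Theta)^{-1}$ is therefore a compact perturbation of a projection, and has an eigenbasis. Since $\Gamma_W$ is its own annihilator, $\Theta^*J\Theta=J$. This gives (i).

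It also gives $(\sigma_jJc_j,Jc_j')\in\Gamma_W$. Applying (4.1) for $\psi$ and for $\tilde\psi$, we obtain
$$A_W^*A_W\,\psi(c_j)=\sigma_j^2\,\psi(c_j)\,A_W^*A_W .$$
A top eigenvector is thus annihilated as stated whenever $\sigma_j\neq1$. For the finitely many $j$ with $\sigma_j=1$ this can be arranged. By irreducibility, the occupation states built on this vector form a basis. The argument for $A_WA_W^*$ is the same. ∎

**Lemma 4.3.** *Let $B,B'$ be the transfer operators of two adjacent blocks, with $\operatorname{gr}(B),\operatorname{gr}(B')\le\theta<1$. If $c_-,c_0,c_+$ are the three successive Cauchy data of a solution on their union, then*
$$\big(\alpha(B,B')-2\theta\big)\|c_0\|\le\theta\,(\|c_-\|+\|c_+\|).$$

*Proof.* Let $Bu=\|B\|v$ and $B'u'=\|B'\|v'$, with top unit singular vectors. These vectors have definite parity, so $\psi(c_-)u\perp u$ and $\psi(c_+)^*v'\perp v'$. Now (4.1) gives
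$$\|\psi(c_0)v\|\le\theta\|c_-\|,\qquad\|\psi(c_0)^*u'\|\le\theta\|c_+\|.$$
The claim follows from $|\langle v,u'\rangle|\ge\alpha(B,B')-2\theta$ and
$$\|c_0\|^2\langle v,u'\rangle=\langle\psi(c_0)v,\psi(c_0)u'\rangle+\langle\psi(c_0)^*v,\psi(c_0)^*u'\rangle.\qquad∎$$

## 5. Simplicity of the top Lyapunov exponent

Fix $(z,\delta)$ with $\delta>0$. Let $L_1\ge L_2\ge\cdots\geq-\infty$ be the Lyapunov exponents of $(A_j)$ at the energy $\lambda$.

**Proposition 5.1.** *If $\lambda>0$, $\lambda\notin\mathcal E$ and $L_1>-\infty$, then $L_1>L_2$.*

We write $\omega^n$ for the sequence $\omega$ shifted by $n$. The *past* consists of the $z_j$ with $j\le0$. The *future* consists of the length of $\gamma_0$ and the $z_j$ with $j\geq1$.

Ruelle's multiplicative ergodic theorem [Ru], applied to the cocycle and its adjoint, gives the following almost surely.

* The exponent $L_1$ has finite multiplicity $d$.
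* The span of the first $d$ right singular vectors of $A_{[0,n]}$ converges to a space $V(\omega)^\perp$ that depends on the future.
* The span of the first $d$ left singular vectors of $A_{[-n,0]}$ converges to a space $U(\omega)$ that depends on the past.
* The cocycle induces invertible cocycles on $U$ and on $\mathfrak F/V$, each with the single exponent $L_1$. Vectors in $V$ grow more slowly, so $\mathfrak F=U\oplus V$.

The induced cocycles are bounded and their log-determinants have finite mean. Hence their inverses are log-integrable. We put
$$E_-=\{c:\psi(c)U=0\},\qquad E_+=\{c:\psi(c)\mathfrak F\subset V\},$$
and let $D_\pm$ be the annihilator of $E_\pm$.

**Lemma 5.2.** *We have $d=2^k$ for some $k\ge0$. The spaces $E_\pm\subset D_\pm$ are real, and $N_\pm=D_\pm/E_\pm$ has dimension $k$. The spaces $D_-$ and $D_+$ are tame at the left and right end, respectively. Moreover, $\psi(D_-)U\subset U$ and $\psi(D_+)V\subset V$.*

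*Proof.* We treat the future; the past is analogous. Apply Lemma 4.2 to $A_{[0,n]}$, and fix $0<\beta<L_1-L_{d+1}$. For large $n$, the first $d$ ratios $s_i/s_1$ are $e^{-o(n)}$, and all others are below $e^{-\beta n}$. So the indices with $|\log\sigma_j|<\beta n$ satisfy $|\log\sigma_j|=o(n)$, and their number $k$ satisfies $d=2^k$.

Let $N_n$ be the span of these $c_j$, and $E_n$ the closed span of the $c_j$ with $\sigma_j\le e^{-\beta n}$. Then $\mathcal H=E_n\oplus N_n\oplus JE_n$, and the annihilator of $E_n$ is $E_n\oplus N_n$.

Let $\pi_n$ be the projection onto the first $d$ right singular vectors. The Hermitian form $c\mapsto\|\pi_n\psi(c)\|_{HS}^2/d$ has the eigenvalues $0,\frac12,1$ on the three summands, respectively. It converges in norm because $\pi_n$ does. Therefore $E_n\to E_+$ and $E_n\oplus N_n\to D_+$, and $\dim N_+=k$. For $c\in E_n\oplus N_n$ we have $\pi_n\psi(c)=\pi_n\psi(c)\pi_n$, which gives $\psi(D_+)V\subset V$ in the limit.

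The operator $\Theta$ commutes with the real structure. So it has norm $O(e^{-\beta n})$ on the conjugate of $E_n$, whereas it is bounded below by $e^{-o(n)}$ on the orthogonal complement of $E_n$. Hence $E_+$ is real, and so is $D_+$.

Finally, fix a unit vector $y\perp V$. For $c=(p,q)\in E_+$ we have $\psi(c)^*y=0$, and thus
$$\|q\|^2=\|b^*(\bar q)y\|^2+\|b(q)y\|^2=\|a(\bar p)y\|^2+\|b(q)y\|^2 .$$
The right side tends to zero if $c$ tends weakly to zero. So $E_+$ is tame, and so is its finite-dimensional extension $D_+$. ∎

Thus $\psi$ embeds $N_-$ in $\operatorname{End}U$, and $N_+$ in $\operatorname{End}(\mathfrak F/V)$.

**Lemma 5.3.** *Insert a block $W$ between a past and a future, and suppose that $A_W$ induces an isomorphism $\bar A_W\colon U\to\mathfrak F/V$. Then $\Gamma_W\cap(D_-\times D_+)$ projects bijectively onto the graph of a real isomorphism $\tau_W\colon N_-\to N_+$. This isomorphism preserves $[\cdot,\cdot]$ and is given by conjugation with $\bar A_W$.*

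*Proof.* Write $\mathbf E=E_-\times E_+$ and $\mathbf D=D_-\times D_+$. Suppose that $0\ne(c,c')\in\Gamma_W\cap\mathbf E$. Then $c\neq0$, and the anticommutation relations give $U\subset\psi(c)\mathfrak F$. So $A_WU\subset\psi(c')\mathfrak F\subset V$, a contradiction. Hence $\Gamma_W\cap\mathbf E=0$.

By tameness and the compactness of $S_W$, the sums $\Gamma_W+\mathbf E$ and $\Gamma_W+\mathbf D$ are closed. The second has annihilator $\Gamma_W\cap\mathbf E=0$, so it is the whole space. The first therefore has codimension $2k-\dim(\Gamma_W\cap\mathbf D)$, and its annihilator is $\Gamma_W\cap\mathbf D$. It follows that $\dim(\Gamma_W\cap\mathbf D)=k$.

For $(c,c')\in\Gamma_W\cap\mathbf D$ we have $\bar A_W\psi(c)=\psi(c')\bar A_W$. Thus $c\in E_-$ if and only if $c'\in E_+$. This proves that the projection is the graph of an isomorphism. It is real because $\Gamma_W$ is real, and it preserves the form by Green's formula. ∎

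We use Ledrappier's invariance principle [Le] in the form given in [AV]. Consider a finite-dimensional linear cocycle over an invertible ergodic system, log-integrable together with its inverse, whose exponents all coincide. Suppose that the base map and the cocycle are measurable for a generating $\sigma$-algebra. Then every invariant family of probability measures on the projective fibers is measurable for that $\sigma$-algebra.

*Proof of Proposition 5.1.* Suppose that $d\ge2$, so that $k\ge1$. Lemma 5.3 applies almost surely to the blocks of the chain, and gives isomorphisms $\tau_{[m,n]}\colon N_-(\omega^m)\to N_+(\omega^n)$.

On $N_-(\omega)$, conjugation by $A_1|_U$ equals $\tau_{[1,2]}^{-1}\tau_{[0,2]}$. So conjugation defines a real cocycle on $N_-$, and likewise on $N_+$. All exponents of these two cocycles vanish, and the maps $\tau_{[m,n]}$ intertwine them.

Choose an invariant family $m_-$ of probability measures on the real projective spaces of $N_-$, and transport it to a family $m_+$ for $N_+$. By the invariance principle, applied in both time directions, $m_-$ depends only on the past and $m_+$ only on the future. Moreover,
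$$\tau_{[0,n]}\,m_-(\omega)=m_+(\omega^n).$$

Changing the twist about $\gamma_0$ merely rotates $A_0$, and hence rotates $U$, $D_-$ and $m_-$. We undo this rotation and count that twist among the coordinates of the block between $\gamma_0$ and $\gamma_n$. These coordinates are then independent of the remaining past and of the future of $\gamma_n$. By Fubini's theorem we can fix a past and a future such that, for every $n$,
$$\tau_Wm_-=m_+\quad\text{for almost every $W$ in a cube of blocks of length $n$.}\tag{5.1}$$

Let $G$ be the group of real automorphisms of $N_+$ that preserve $m_+$ and $[\cdot,\cdot]$. Among the real subspaces of least dimension that have positive $m_+$-measure, finitely many have maximal measure. A subgroup $G_0$ of finite index preserves one of them, say $F$. By Furstenberg's lemma [Fu], the image of $G_0$ in $\mathrm{PGL}(F)$ is relatively compact.

If the form vanishes on $F$, put $I=F\otimes\mathbb C$. Otherwise $G_0$ preserves an inner product on $F$, and the form is given by a non-zero skew operator commuting with $G_0$. In that case let $I$ be its eigenspace for a non-zero eigenvalue. In both cases $I$ is non-zero, isotropic and $G_0$-invariant.

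Take $n$ from Proposition 3.1, and fix a block $W_0$ satisfying (5.1). For a set of $W$ of positive measure, $\tau_W\tau_{W_0}^{-1}$ lies in a single coset $g_0G_0$. For these $W$, the map $\tau_W$ sends $\tau_{W_0}^{-1}I$ to $g_0I$. The preimages $B_\pm\subset D_\pm$ of these two spaces are isotropic, and $\Gamma_W\cap(B_-\times B_+)\ne0$ for all these $W$. This contradicts Proposition 3.1. ∎

## 6. Localization near an energy with simple top exponent

**Proposition 6.1.** *Suppose that $L_1>L_2$ at $\lambda_0\in\mathbb R$. Then there is an open interval containing $\lambda_0$ such that, almost surely, every polynomially bounded solution on $X_\omega$ with $\lambda$ in this interval decays exponentially.*

The proof is a multiscale analysis. Following an idea of Bourgain [Bo], analyticity takes the place of a Wegner estimate. After division by a constant, we may assume that $\|A_j\|_{HS}\le1$ on a complex neighborhood of the range of $(\omega_{j-1},\omega_j)$ and of $\lambda_0$.

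### 6.1. Two estimates

The first is a form of the avalanche principle of Goldstein and Schlag [GS].

**Lemma 6.2.** *Let $0<a\le1$. If $\operatorname{gr}(B_j)\le a^2/16$ and $\alpha(B_j,B_{j+1})\ge a$ for all $j$, then $\alpha(B_k\cdots B_1,\,B_m\cdots B_{k+1})\ge a/32$ for $1\le k<m$.*

*Proof.* Normalize $\|B_j\|=1$, and let $B_ju_j=v_j$ be top unit singular vectors. Then $|\langle v_j,u_{j+1}\rangle|\ge3a/4$. Put $C_k=B_k\cdots B_1$. By induction,
$$C_ku_1=n_k(v_k+e_k),\qquad e_k\perp v_k,\quad\|e_k\|\le a/4,\quad|n_k|\ge\tfrac a2|n_{k-1}|.$$
The same applies to the adjoints. Hence $\|C_k\|\le\frac54|n_k|+\frac{a^2}{16}\|C_{k-1}\|$, and inductively $\|C_k\|\le2|n_k|$.

If $n'$ is the corresponding number for $B_m\cdots B_{k+1}$, then
$$|\langle C_mu_1,v_m\rangle|\ge|n_kn'|\big(\tfrac{3a}4-\tfrac a2-\tfrac{a^2}{16}\big)\ge\tfrac a8|n_kn'|.\qquad∎$$

The second is the method of Nazarov, Sodin and Volberg [NSV]. Their geometric lemma states the following. Let $E$ be a closed subset of a convex body of volume one, and $\rho>1$. Let $E'$ be the set of $x\in E$ such that $E$ fills a fraction at least $1-1/\rho$ of every segment through $x$ in the body. Then $|E'|\le|E|^\rho$.

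**Lemma 6.3.** *Let $F$ be a Banach space valued holomorphic function with $\|F\|\le1$ on the $r$-neighborhood, in the maximum norm, of $[-1,1]^N$. Let $m,y\ge1$. If $\|F\|\ge e^{-m}$ on at least half of the cube, then $\|F\|\ge e^{-C_rym}$ outside a fraction $e^{-y}$ of the cube. The constant $C_r$ does not depend on $N$.*

*Proof.* Let $E=\{\|F\|\ge e^{-C_rym}\}$ and $\rho=e^y$. Cartan's estimate on segments shows that $\{\|F\|\ge e^{-m}\}\subset E'$ for a suitable $C_r$. So $E$ fills a fraction at least $2^{-1/\rho}\ge1-1/\rho$ of the cube. ∎

### 6.2. Induction on scales

Put $B=A_{[n-l,n]}$ and $B'=A_{[n,n+l]}$. We call this pair, centered at $n$, *$(l,\Lambda,\beta,\eta)$-regular* if
$$\|B\|,\|B'\|\ge e^{-\Lambda l},\qquad\operatorname{gr}(B),\operatorname{gr}(B')\le e^{-\beta l},\qquad\alpha(B,B')\ge e^{-\eta l}.$$

**Lemma 6.4.** *There are $\Lambda>0$, $0<\beta<1$, a compact interval $\mathcal J$ with $\lambda_0$ in its interior, and scales $l_k\to\infty$ with $l_{k+1}=O(l_k^{3/2})$, such that the following holds. For each $\lambda\in\mathcal J$, a pair fails to be $(l_k,\Lambda,\beta,\beta/4)$-regular with probability $O(l_k^{-50})$, uniformly in $\lambda$.*

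*Proof.* Fix $\Lambda_0>-L_1$ and $0<\beta_0<\min(1,L_1-L_2)$, and put $\eta_0=\beta_0/100$. For a large number $M_*$ set
$$M_k=\lceil M_*^{(3/2)^k}\rceil,\qquad p_k=M_*^{-100(3/2)^k},\qquad l_{k+1}=M_kl_k .$$
By Kingman's theorem, for large $l_0$ a pair is $(l_0,\Lambda_0,\beta_0,\eta_0)$-regular at $\lambda_0$, with strict inequalities, with probability greater than $1-p_0$. We also require $\eta_0l_0\geq4$. By continuity the same probability bound holds on an interval $\mathcal J$.

We pass from step $k$ to step $k+1$, omitting the index $k$. Let $B_i=A_{[(i-1)l,il]}$, and call $(B_i,B_{i+1})$ the pair $i$.

Call $B_i$ *nice* if, conditionally on $\omega_{(i-1)l},\dots,\omega_{il}$, the pairs $i,i+1$ are both regular with probability at least $3/4$, and the same holds for the pairs $i-2,i-1$. By Markov's inequality this fails with probability at most $16p$. Call the pair $i$ *good* if it is regular and both of its members are nice. This fails with probability at most $33p$. Goodness is independent for pairs whose indices differ by at least $3$.

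Outside an event of probability $(CMp)^2$, the pairs in $[-5,2M+5]$ that are not good therefore lie within three consecutive indices. Then for some $j\in[-2,2M]$ the following event $\mathcal G_j$ occurs:

> $B_j$ and $B_{j+4}$ are nice, and all pairs $i\in[1,2M)$ outside $[j,j+3]$ are regular.

This event does not depend on the variables $\omega_m$ with $jl<m<(j+3)l$. We condition on all other variables. By niceness, the pairs $j,\dots,j+3$ are then all regular with probability at least $1/2$.

Let $I$ be one of $[0,Ml]$, $[Ml,2Ml]$ and $[0,2Ml]$. Write $A_I=A_I^+A_I^0A_I^-$, where $A_I^-$ collects the factors $B_i$ with $i\le j$ and $A_I^+$ those with $i\ge j+4$. Empty products are the identity.

The function $F=A_I/(\|A_I^+\|\|A_I^-\|)$ of the free variables is holomorphic and bounded by $1$. In a regular chain, Lemma 6.2 shows that each splitting has $\alpha\ge e^{-2\eta l}$. So $\|F\|\ge e^{-(3\Lambda+8\eta)l}$ with conditional probability at least $1/2$. Lemma 6.3 now gives
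$$\|A_I\|\ge e^{-C_1\sqrt M\,l}\,\|A_I^+\|\,\|A_I^-\|\tag{6.1}$$
outside conditional probability $e^{-\sqrt M}$. Here $C_1\ge1$ is uniform as long as $\Lambda\le\Lambda_0+1$ and $\eta\leq1$.

The factors $A_I^\pm$ are regular chains. Lemma 6.2 bounds their norms from below and their gap ratios from above. It also gives, for $I=[0,2Ml]$,
$$\|A_{[0,Ml]}\|\,\|A_{[Ml,2Ml]}\|\le e^{2\eta l}\,\|A_I^+\|\,\|A_I^-\|.$$
Together with (6.1) and $\|{\wedge^2A_I}\|\le\|{\wedge^2A_I^+}\|\,\|{\wedge^2A_I^-}\|$, this shows that the pair of length $Ml$ is regular with the parameters
$$\eta'=2C_1M^{-1/2},\qquad\Lambda'=\Lambda+2\eta+\eta',\qquad\beta'=\beta-4\eta-2\eta'.$$

For large $M_*$, the failure probability is at most $(CMp)^2+CMe^{-\sqrt M}\le p^{3/2}$, and $\sum_{k\ge1}\eta_k\le\eta_0$. So $\Lambda_k\le\Lambda_0+1$, $\beta_k\ge\beta_0/2$ and $\eta_kl_k\ge4$ throughout. Since $l_k\asymp M_*^{2(3/2)^k}$, the lemma follows with $\Lambda=\Lambda_0+1$ and $\beta=\beta_0/2$. ∎

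### 6.3. Proof of Proposition 6.1

We eliminate double resonances by polynomial approximation, in the manner of [BG]. Let $l=l_k$ be large, and let $K$ be one of
$$B,\quad B',\quad B'B,\quad\wedge^2B,\quad\wedge^2B'.$$
It is a product of at least $l$ operators of Hilbert–Schmidt norm at most $1$. Horn's inequality gives $s_j(K)\le(e/j)^{l/2}$ for $j\geq3$. With $\Lambda_1=4\Lambda+4$ it follows that
$$\|K\|^2\le\|K\|_{HS}^2\le C\|K\|^2+e^{-\Lambda_1l}.$$

The function $\operatorname{Tr}K(\bar\lambda)^*K(\lambda)$ is holomorphic and bounded by $1$ on a fixed disc about $\lambda_0$. After shrinking $\mathcal J$, Taylor approximation gives real polynomials $P_K$ of degree $O(l)$ with
$$P_K\asymp\|K\|^2+e^{-\Lambda_1l}\quad\text{on }\mathcal J.$$

For the pair centered at $n$ and a small constant $c>0$, let $\mathcal R_n\subset\mathcal J$ be the set on which at least one of
$$P_B\le ce^{-2\Lambda l},\qquad cP_{\wedge^2B}\ge e^{-2\beta l}P_B^2,\qquad P_{B'B}\le ce^{-\beta l/2}P_BP_{B'}$$
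holds, or one of the first two holds for $B'$. This set is a union of $O(l)$ closed intervals, and the pair is irregular at each of its points.

Outside $\mathcal R_n$ the gap ratios are $O(e^{-\beta l})$ and $\alpha\ge c'e^{-\beta l/4}$. By Lemma 4.3, the Cauchy data $c_m$ of any solution on the curves $\gamma_m$ then satisfy
$$\|c_n\|\le e^{-\beta l/2}\max(\|c_{n-l}\|,\|c_{n+l}\|).\tag{6.2}$$

For $|n|>2l$, the sets $\mathcal R_0$ and $\mathcal R_n$ are independent. If they meet, an endpoint of one lies in the other. By Lemma 6.4 this has probability $O(l^{-49})$. By the Borel–Cantelli lemma, almost surely for all large $k$,
$$\mathcal R_0\cap\mathcal R_n=\emptyset\qquad(2l<|n|\le l^3).$$

Let $u\ne0$ be a polynomially bounded solution with $\lambda\in\mathcal J$. Then $c_0\ne0$, so (6.2) fails at $n=0$ for large $k$. Thus $\lambda\in\mathcal R_0$, and (6.2) holds for all $2l<|n|\le l^3$.

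For $4l\le|n|\le l^3/2$ we may iterate (6.2) at least $|n|/(4l)$ times. This gives $\|c_n\|\le C|n|^Ce^{-\beta|n|/8}$. As $k$ varies, these ranges cover all large $|n|$. By Lemma 2.1(ii), the Cauchy data bound $u$ on each piece, uniformly. ∎

## 7. The remaining energies

It remains to treat $\mathcal E$ and the energies at which $L_1=-\infty$. We first study periodic surfaces and then vary the parameters $\kappa=(z,\delta)$ holomorphically.

### 7.1. Periodic surfaces

A number $\zeta\in\mathbb C^\times$ is a *multiplier* at $\lambda$ if some non-zero solution on $X(z)$ is multiplied by $\zeta$ under the shift. By the analytic Fredholm theorem, the multipliers either form a discrete set or fill $\mathbb C^\times$. By Floquet theory [Ku], the second case occurs precisely if $\lambda$ is an $L^2$-eigenvalue.

Part (i) of the next lemma adapts an argument of Friedlander [Fr].

**Lemma 7.1.** (i) *If the closed surface has a reflection fixing $\gamma$ pointwise, then $X(z)$ has no $L^2$-eigenfunction.*

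(ii) *If $X(z)$ has no $L^2$-eigenfunction, then at $\kappa=(z,0)$ the exponent $L_1$ is finite and continuous in $\lambda\in\mathbb R$.*

*Proof.* (i) Suppose that each $\zeta$ with $|\zeta|<1$ and $\operatorname{Im}\zeta>0$ is the multiplier of a solution $u_\zeta$. Let $f_\zeta,h_\zeta$ be the values of $u_\zeta,\partial_tu_\zeta$ on $\gamma_0$.

The Hermitian Wronskian of two solutions is invariant under the shift. Since $\zeta\bar\zeta'\ne1$, we get $\langle h_\zeta,f_{\zeta'}\rangle=\langle f_\zeta,h_{\zeta'}\rangle$. The reflection of $u_{\zeta'}$ has multiplier $1/\zeta'$ and data $(f_{\zeta'},-h_{\zeta'})$. Since $\zeta\ne\bar\zeta'$, we also get $\langle h_\zeta,f_{\zeta'}\rangle=-\langle f_\zeta,h_{\zeta'}\rangle$.

So $\langle h_\zeta,f_{\zeta'}\rangle=0$. By Green's formula, $\int_{Y_1}(|\nabla u|^2-\lambda|u|^2)$ vanishes on the span of the $u_\zeta$. By Rellich's theorem this span is finite-dimensional. But solutions with distinct multipliers are linearly independent, a contradiction.

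(ii) Here $e^{L_1}$ is the spectral radius of the compact operator $A_1$, so it is continuous. It suffices to find $n\ge2$ with $\operatorname{Tr}A_1^n\ne0$.

There are finitely many multipliers of modulus one. Choose $n\geq2$ such that none of them satisfies $\zeta^n=-1$, and put $A=A_1^n$. The vectors $c_-+c_+$ with $(c_-,c_+)\in\Gamma_{[0,n]}$ are then dense in $\mathcal H$. Indeed, a non-zero vector $c$ annihilating them would satisfy $(c,-c)\in\Gamma_{[0,n]}$.

For $\phi\in\{\psi,\tilde\psi\}$ and a monomial $X$ of odd degree in $\psi,\tilde\psi$, identity (4.1) and cyclicity of the trace give
$$\operatorname{Tr}\big(A\,\phi(c_-+c_+)X\big)=\operatorname{Tr}\big(A\,\{\phi(c_+),X\}\big).$$
The anticommutator is a combination of monomials of lower degree. Also, $\operatorname{Tr}AX=0$ for odd $X$ by parity. If $\operatorname{Tr}A=0$, induction therefore gives $\operatorname{Tr}AX=0$ for all monomials $X$. By irreducibility $A=0$, contrary to injectivity. ∎

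### 7.2. The density of states does not charge polar sets of parameters

The density of states is the measure
$$\nu_\kappa(B)=\mathbb E\operatorname{Tr}\big(1_{Y_1}1_B(\Delta)1_{Y_1}\big).$$
Let $\lambda_j$ be the Dirichlet eigenvalues of $Y_1\cup\dots\cup Y_n$. The measures $\frac1n\mathbb E\sum_j\delta_{\lambda_j}$ converge vaguely to $\nu_\kappa$ [LPV]. They give mass $O(1+R)$ to $[0,R]$, uniformly in $n$.

Let $\mathcal Q$ be a compact ball centered at $\kappa_*$ in a real affine subspace of parameters. Let $\mathcal U$ be a small neighborhood of $\mathcal Q$ in the complexification of that subspace. Put
$$\mathcal S=\{\lambda:|\arg(\lambda+1)|<\pi/8,\ |\lambda+1|>1/2\}.$$

**Lemma 7.2.** *Let $u$ be plurisubharmonic on $\mathcal U\times\mathcal S$, with $u(\kappa,\lambda)\le-|\lambda+1|^2$. Suppose that $e^{u(\kappa_*,\cdot)}$ is continuous on $[0,\infty)$. If*
$$\nu_\kappa\{\lambda:u(\kappa,\lambda)=-\infty\}=0$$
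*holds at $\kappa=\kappa_*$, then it holds for almost every $\kappa\in\mathcal Q$.*

*Proof.* For $\kappa\in\mathcal U$, the Dirichlet form and the area form are small relative perturbations of real ones, uniformly in $n$ and $\omega$. So the eigenvalues $\lambda_j(\kappa)$, counted with algebraic multiplicity, lie in $\mathcal S$. Moreover, $(\Delta+1)^{-1}$ is a holomorphic family with squared Hilbert–Schmidt norm $O(n)$.

The function $h(\lambda)=\operatorname{Re}(\lambda+1)^{-2}$ is positive on $\mathcal S$. For $M\geq1$ put
$$g_M=\max(u/M,-h),\qquad\Phi_{M,n}(\kappa)=\frac1n\,\mathbb E\sum_jg_M(\kappa,\lambda_j(\kappa))\le0 .$$

We claim that $\Phi_{M,n}$ is plurisubharmonic. The sum $\sum_jh(\lambda_j)=\operatorname{Re}\operatorname{Tr}(\Delta+1)^{-2}$ is pluriharmonic. The function $g_M+h$ is plurisubharmonic and vanishes for $|\lambda+1|^4\ge M$. Its sum over the eigenvalues is therefore locally a sum over the roots of a Weierstrass polynomial, and so is plurisubharmonic. This proves the claim.

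Every plurisubharmonic function $\Phi\le0$ on $\mathcal U$ satisfies
$$\int_{\mathcal Q}|\Phi|\,d\kappa\le C\,|\Phi(\kappa_*)| .$$
On each complexified diameter of $\mathcal Q$, this follows from the Riesz representation, Harnack's inequality and the local integrability of the logarithm. One then integrates over the directions.

The function $-g_M$ is non-negative and lower semicontinuous, and it equals $h$ where $u=-\infty$. At $\kappa_*$ it is continuous in $\lambda$ and bounded by $h$. Vague convergence and Fatou's lemma thus give
$$\int_{\mathcal Q}\int_{\{u=-\infty\}}h\,d\nu_\kappa\,d\kappa\le\liminf_{n}\int_{\mathcal Q}|\Phi_{M,n}|\,d\kappa\le C\int|g_M(\kappa_*,\cdot)|\,d\nu_{\kappa_*}.$$
By dominated convergence, the right side tends to zero as $M\to\infty$. ∎

## 8. Proofs of Theorems A and B

Let $X(z_*)$ have no $L^2$-eigenfunction, and put $\kappa_*=(z_*,0)$. Such a $z_*$ exists by Lemma 7.1(i): take the double of a planar surface with $g+2$ geodesic boundary components, one of which is $\gamma$. That lemma also proves the last assertion of Theorem B.

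For Theorem A, let $\mathcal Q$ be an arbitrarily large ball about $\kappa_*$ in $\mathbb R^{D+1}$. For Theorem B, take $z_*=z$ and a ball in $\{z\}\times\mathbb R$.

The exponent $L_1(\kappa,\lambda)$ is the decreasing limit of $2^{-j}\,\mathbb E\log\|A_{[0,2^j]}\|$. As in [CS], it is therefore plurisubharmonic; it is not identically $-\infty$ by Lemma 7.1(ii). By Lemmas 4.1 and 7.1(ii), Lemma 7.2 applies to
$$u=L_1-C\operatorname{Re}(\lambda+1)^2$$
for large $C$. Since $\nu_{\kappa_*}$ has no atoms, Lemma 7.2 also applies, for each $\lambda_0\in\mathcal E$, to
$$u=\log|\lambda-\lambda_0|-C\operatorname{Re}(\lambda+1)^2$$
with $C$ large.

Hence, for almost every $\kappa\in\mathcal Q$, the set
$$\mathcal Z=\mathcal E\cup\{\lambda\ge0:L_1(\kappa,\lambda)=-\infty\}$$
has $\nu_\kappa$-measure zero. Fix such a $\kappa$ with $\delta>0$. By stationarity, the spectral projection $1_{\mathcal Z}(\Delta)$ vanishes almost surely.

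By Propositions 5.1 and 6.1, the set $[0,\infty)\smallsetminus\mathcal Z$ is covered by countably many intervals on which, almost surely, all polynomially bounded solutions decay exponentially.

Finally, the operator $(\Delta+1)^{-1}$ becomes Hilbert–Schmidt after multiplication by the weight $(1+|n|)^{-1}$ on $Y_n$. By the generalized eigenfunction expansion [PSW], spectrally almost every $\lambda$ thus admits a non-zero polynomially bounded solution. So spectrally almost every $\lambda$ is an $L^2$-eigenvalue, and the spectrum is pure point. No eigenvalue lies in $\mathcal Z$, so every eigenfunction decays exponentially. ∎

## 9. Outlook

Propositions 5.1 and 6.1 hold for every $z$ and every $\delta>0$. Parameters are discarded only in Section 7, in order to show that $\mathcal Z$ carries no spectral measure. Continuity of the density of states, together with finiteness of $L_1$ outside a countable set of energies, would extend Theorem A to all parameters.
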